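\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}

\begin{document}
\title[Three path lengths in critical percolation]{Geodesics, electric current and loop-erased random walk on critical planar percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on the critical percolation clusters of the triangular lattice, three lengths are separated from one another by a power of the distance: that of the shortest path, the mean length of a tracer carried by the electric current, and the mean length of the loop-erased random walk. In particular, the numerical predictions that the tracer and the loop-erased walk have the exponent of optimal paths in strong disorder cannot both hold.
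\end{abstract}

\maketitle

\section{{\bf Introduction}}

We compare three ways of travelling between two sites $x,y$ of the same cluster of critical site percolation on the triangular lattice. The first is to take a shortest open path, whose length we denote by $D(x,y)$. The second is to send a unit electric current from $x$ to $y$ and follow a \emph{tracer}, which leaves each site along an outgoing edge chosen with probability proportional to the current in it. The third is to run simple random walk on the cluster from $x$ until it hits $y$, and erase its loops. Let $F(x,y)$ and $L(x,y)$ be the expected lengths of the second and third paths, given the cluster. On any finite graph $D\le F\le L$, with equality throughout on a tree.

Of these quantities, the first has received the most rigorous attention. Aizenman and Burchard \cite{AB} proved that it grows with an exponent larger than $1$. Damron, Hanson and Sosoe \cite{DHS} proved that the shortest crossing of a box is polynomially shorter than the lowest one. Recently {\DJ}ankovi\'c, Markering, Miller and Yuan \cite{DMMY} obtained the scaling limits of the intrinsic metric and of the random walk, and with them the existence of the distance exponent, which is numerically about $1.13$.

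The other two have been studied by simulation. Lee et al.\ \cite{Lee} measured the exponent $1.21\pm0.02$ for the length of the tracer. This agrees with the exponent $1.22\pm0.01$ of optimal paths in strong disorder, and a connection between the two models was put forward in \cite{Lopez}. Daryaei and Rouhani \cite{DR} measured $1.217\pm0.0015$ for the mean length of the loop-erased walk, with the same result on the square, triangular and honeycomb lattices, and they too related it to the optimal path. It has remained open whether these paths really share one exponent, and whether either is polynomially longer than the geodesic. We answer both questions.

Write $|\cdot|$ for the supremum norm in the basis of the lattice and $B_r=\{v:|v|\le r\}$.

\begin{theorem}\label{main}
There is $\alpha>0$ such that for all large $n$ the following holds with probability at least $1-n^{-3}$. For all $x,y\in B_n$ in the same open cluster with $|x-y|\ge n$,
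$$ n^{\alpha}\,D(x,y)\ \le\ F(x,y)\ \le\ n^{-\alpha}\,L(x,y)\,. $$
\end{theorem}

Two given sites at distance $n$ are connected with probability at least $cn^{-2}$. Hence the conclusion holds with probability $1-O(1/n)$ conditionally on their being connected.

Each inequality comes from a small circuit. Current is shared between a short branch and a long branch in parallel, so it is longer than it needs to be. The loop-erased walk can cross the middle of a Wheatstone bridge in either direction, whereas the current records only the difference of the two probabilities. We show that at many scales a fixed fraction of the length of any locally harmonic flow lies in such circuits (Theorem \ref{good}). Compounding a constant gain per scale into a power is a familiar strategy: see \cite{AB,DHS} for distances, and J\'arai and Nachmias \cite{JN} for the resistance of branching random walk. The main difficulty here is that $F$ is not monotone in the configuration, and its mass could a priori concentrate on atypical boxes. We show that any piece of a cluster which occurs with positive probability is likely to occur, at a somewhat larger scale, in series with every strand that carries current.

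\medskip
\noindent{\bf Remark 1.} We do not prove that $F$ and $L$ have growth exponents. Theorem \ref{main} compares them in the same configuration, so it excludes a common exponent in any case. It does not tell which of them differs from the optimal path. The constant $\alpha$ given by the proof is far too small to be seen in a simulation.

\noindent{\bf Remark 2.} The measurements of \cite{Lee} concern the typical length of a tracer. By Markov's inequality, this length too is smaller than $n^{-\alpha/2}L(x,y)$ with high probability.

\subsection{Flows and spanning trees}
We refer to \cite{LP} for the following facts. An edge is open if both its endpoints are open. A \emph{flow} $\theta$ is an antisymmetric function on directed open edges, and its \emph{sources} are the sites where its divergence is nonzero. We write $\|\theta\|_q$ for its $\ell^q$ norm over undirected edges. A flow satisfies the \emph{cycle law} on a cycle if its sum around that cycle vanishes. We call it \emph{$s$-regular} if it satisfies the cycle law on all open cycles of diameter less than $s$ in the graph under consideration.

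The unit current $i$ from $x$ to $y$ is the only unit flow from $x$ to $y$ that satisfies the cycle law on every cycle. It obeys $|i|\le1$, and $\|i\|_2^2$ is the effective resistance. The tracer uses an edge $e$ with probability $|i(e)|$. Let $T$ be a uniform spanning tree of the cluster, and let $\chi$ be the unit flow along the path from $x$ to $y$ in $T$. This path has the law of the loop-erased walk, and $i=\E\chi$ by Kirchhoff's theorem. Thus
\begin{equation}\label{FL}
F(x,y)=\|i\|_1=\|\E\chi\|_1\,,\qquad L(x,y)=\E\|\chi\|_1\,.
\end{equation}

\subsection{Some percolation estimates}
We identify sites with hexagons. Besides the Russo--Seymour--Welsh (RSW), Harris and BK inequalities, we use the following standard facts about disjoint arms across an annulus with radii $r<R$; see \cite{Kes} and \cite[Sections 4 and 5]{Nolin}. Here $\delta>0$ is an absolute constant.
\begin{enumerate}
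\item[(P1)] One arm has probability at most $C(r/R)^\delta$.
\item[(P2)] Six arms, not all of the same state, have probability at most $C(r/R)^{2+\delta}$. Three arms in a half-plane have probability at most $C(r/R)^2$.
\item[(P3)] The probability $\alpha_4(r,R)$ of four alternating arms is quasi-multiplicative and at least $c(r/R)^{2-\delta}$. At the cost of a constant factor, the arms may be required to be well separated and to land on prescribed arcs, and they can then be glued to other crossings.
\end{enumerate}
We also use Koebe's distortion theorem, the Beurling estimate and Wolff's length-area lemma \cite{Lawler,Pom}. The next lemma is a known form of RSW (compare \cite{DMT}), and we include its short proof.

\begin{lemma}\label{rsw}
Let $f$ map a rectangle $Q$ of aspect ratio in $[1/M,M]$ conformally onto a Jordan domain. Let $d$ be the distance from the image $z$ of the centre of $Q$ to $\partial f(Q)$. If $d$ is large in terms of $M$, then with probability at least $c(M)>0$ the open hexagons contain a left-right crossing of $f(Q)$. The same holds for the closed hexagons.
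\end{lemma}

\begin{proof}
All constants depend only on $M$. Brownian motion from the centre of $Q$ exits through either vertical side with probability at least $c$. So, by the Beurling estimate, some left-right crossing of $f(Q)$ lies within distance $Cd$ of $z$. Every top-bottom crossing meets this curve. A top-bottom crossing is also hit by the Brownian motion with probability at least $c$, so its diameter is at least $cd$, again by the Beurling estimate. By RSW and Harris, with probability at least $c$ no closed path of this diameter comes within distance $Cd$ of $z$. Duality then gives the open crossing.
\end{proof}

\section{{\bf Setting up the multiscale scheme}}

For a set $U$ of sites, let $\partial U$ be the set of sites outside $U$ with a neighbour in $U$, and let $\bar U=U\cup\partial U$.

\begin{definition}
A \emph{piece} is a finite connected set $U$ of lattice sites, together with the states of the sites of $\bar U$. Its \emph{terminals} are the open sites of $\partial U$. Its \emph{edges} are the open edges with an endpoint in $U$, and we use the same letter for a piece and its set of edges. If two terminals $a,b$ are joined by edges of $U$, then $i^U_{ab}$ is the unit current from $a$ to $b$ on these edges. Put $M_q(U)=\max_{a,b}\|i^U_{ab}\|_q$, with $\max\emptyset=0$.

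A \emph{lens} is a piece $\Lambda$ with exactly two terminals, joined by its edges. We write $i_\Lambda$ for its unit current. A spanning tree of $\Lambda$ means one of the component that contains the terminals.
\end{definition}

Suppose that $\theta$ has no sources in $U$ and satisfies the cycle law on the edges of $U$. Let $J_a$ be the amount it sends into $U$ from the terminal $a$. On the edges of $U$ we have $\theta=\sum_aJ_a\,i^U_{aa^*}$, where $a^*$ is a fixed terminal in the component of $a$. Therefore
\begin{equation}\label{linear}
\|\theta\one_U\|_q\le M_q(U)\sum_a|J_a|\,.
\end{equation}

A set of edges is \emph{$s$-isolated} if every open cycle of diameter less than $s$ has either all or none of its edges in the set. It is \emph{$s$-isolated in $\Lambda$} if this holds for the cycles formed by edges of $\Lambda$.

\begin{definition}
A lens $\Lambda$ is an \emph{$(s,\eps)$-detour} if its edges carry an $s$-regular unit flow $\vartheta$ between its terminals with
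$$\|\vartheta\|_1\le(1-\eps)\|i_\Lambda\|_1\,.$$
It is an \emph{$(s,\eps)$-bridge} if it has subsets of edges $S_1,\dots,S_4$, each $s$-isolated in $\Lambda$, such that
$$\sum_\zeta\big\|\E_\Lambda[\chi\,;\,Z=\zeta]\big\|_1\ge(1+\eps)\|i_\Lambda\|_1\,,\qquad Z=(|T\cap S_j|)_{j\le4}\,.$$
Here, under $\E_\Lambda$, the tree $T$ is a uniform spanning tree of $\Lambda$, and $\chi$ is the unit flow along its path between the terminals.
\end{definition}

\begin{definition}
The box $B_r$ is \emph{$(s,\eps)$-good} if the following holds for every flow $\theta$ on the open edges of $B_{3r}$ that satisfies the cycle law there and has no sources in $B_{3r-1}$. There is an $s$-isolated $(s,\eps)$-detour $\Lambda$ with $\bar\Lambda\subset B_{3r}$ and
\begin{equation}\label{gooddef}
\|\theta\one_\Lambda\|_1\ge\eps\sum_{e\,:\,e\cap B_{2r}\ne\emptyset}|\theta(e)|\,,
\end{equation}
and there is an $s$-isolated $(s,\eps)$-bridge with the same two properties. Goodness of $z+B_r$ is defined by translation. For $s\le r$ it depends only on the sites of $z+B_{4r}$.
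\end{definition}

Most of our work goes into the next theorem. It is important that $A$ does not depend on $\Delta$.

\begin{theorem}[Good boxes are likely]\label{good}
There is a nondecreasing function $\lambda$, with $1\le\lambda(r)\le Cr^4$, that has the following property. For every $\eta>0$ there is $A$, and for every $\Delta\ge1$ there is $\eps=\eps(\eta,\Delta)\in(0,1)$, such that
$$\prob\big(B_r\text{ is $(s,\eps)$-good}\big)\ge1-\eta$$
whenever $s\ge A$, $r\ge As$ and $\lambda(Ar)\le\Delta\lambda(s)$.
\end{theorem}

\subsection{Organization}
Section \ref{sec:lens} explains how to build circuits out of pieces. In Section \ref{sec:cut} we study a minimal cut around a box, and in Section \ref{sec:circuits} we construct detours and bridges and prove Theorem \ref{good}. Theorem \ref{main} is deduced from it in Section \ref{sec:proof}. Throughout, scales are integers, and they are assumed to be large in terms of any constants already fixed.

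\section{{\bf Existence of lenses}}\label{sec:lens}

For each $k\ge2$ fix $2k$ strips, called \emph{ports}, that cross the planar frame $\{1\le|v|\le2\}$ and are at positive distance from each other. They are designated alternately open and closed. At scale $r$ the ports are dilated by $r$. Let $\NN$ be a translation invariant class of pieces with $k$ labelled terminals.

\begin{definition}
A piece $U\subset B_{r/2}$ of the configuration is \emph{displayed at scale $r$} if there are $2k$ disjoint paths from $\partial U$ to the boundary of $B_{2r}$ that avoid $U$ and satisfy the following. The $j$th path lies in the union of $B_r$ and the $j$th port, and has the state of that port. The open paths start from the terminals, in the order of their labels. Let $\PP_r(\NN)$ be the event that some piece of $\NN$ is displayed at scale $r$, and let $\pi_r(\NN)$ be its probability.
\end{definition}

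The event $\PP_r(\NN)$ is increasing in the open ports and decreasing in the closed ports. If $U$ is displayed, then the closed paths prevent any open path in $B_{2r}\setminus U$ from joining two of its terminals. In particular $U$ is $r$-isolated.

A \emph{diagram} is a drawing of finitely many disjoint small boxes with ports inside a large box with ports. Some of the small open ports are joined in groups by disjoint trees, called \emph{wires}. A wire may have just one port, in which case it is a dead end. The remaining small open ports are joined, one to one and without crossings, to the open ports of the large box. The union of the small boxes and the wires is required to be connected.

Assign a class $\NN_v$ to each small box $v$. A \emph{composite} is a piece that is the union of pieces $U_v\in\NN_v$ with disjoint closures and of one set of sites for each wire. That set must be an open component of the complement of $\bigcup_vU_v$ containing exactly the terminals prescribed by the wire. The unwired terminals are then the terminals of the composite.

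\begin{lemma}\label{glue}
Fix a diagram and a sufficiently large integer $A$. There is $c>0$, independent of $r$ and of the classes $\NN_v$, such that
$$\pi_{Ar}(\NN)\ge c\prod_v\pi_r(\NN_v)\,,$$
where $\NN$ is the class of composites in which each $U_v$ is $r$-isolated.
\end{lemma}

\begin{proof}
Draw the small boxes as translates of $B_{2r}$, and place them and the wires inside $B_{Ar/4}$. Thicken the wires and the outgoing curves to open corridors. In each remaining region of the drawing, take a closed corridor that runs alongside the wires and links all the closed ports in that region. By RSW, with probability at least $c$ every corridor contains crossings of its own state that link its ports and intercept any path running along one of them.

Condition on the translates of $B_r$, and reverse the order of the two states in the closed corridors and ports. The crossing events and the translated events $\PP_r(\NN_v)$ are then all increasing, so Harris' inequality applies. On their intersection, the open component of each wire joins the prescribed terminals and is sealed off by closed paths. So a composite is displayed.
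\end{proof}

The constant in the next lemma does not depend on how rare the lenses were at the smaller scale.

\begin{lemma}\label{second}
There is an absolute constant $c_0>0$, and for every $u>0$ there is $A$, such that the following holds for any class $\NN$ of lenses. If $\pi_r(\NN)\ge u$, then $\pi_R(\NN)\ge c_0$ for all $R\ge Ar$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_r(\NN)$. For $z\in10r\Z^2\cap B_{R/4}$, let $E_z$ be the event that some lens of $\NN$ is displayed both at scale $r$ around $z$ and at scale $R$ around the origin. Gluing its four paths to separated arms by (P3) gives $\prob(E_z)\ge c\pi\alpha_4(r,R)$. If $|z-z'|=d>0$, then independence on disjoint regions and quasi-multiplicativity give
$$\prob(E_z\cap E_{z'})\le C\pi^2\alpha_4(r,d)^2\alpha_4(d,R)\le C\pi^2\alpha_4(r,R)^2(R/d)^{2-\delta}\,.$$
Let $N$ be the number of events $E_z$ that occur, and put $\mu=\pi(R/r)^2\alpha_4(r,R)$. We obtain $\E N\ge c\mu$ and $\E N^2\le\E N+C\mu^2$. Since $\mu\ge cu(R/r)^\delta\ge1$ for large $A$, the Cauchy--Schwarz inequality gives $\prob(N>0)\ge c_0$.
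\end{proof}

For $q\in\{1,2\}$, let $\LL_q(m)$ be the class of lenses with $\|i_\Lambda\|_q\ge m$, and define
$$\lambda_q(r)=\max\big\{m:\ \pi_R(\LL_q(m))\ge c_0\text{ for all }R\ge r\big\}\,.$$
At one fixed scale some lens is displayed with positive probability. So Lemma \ref{second} shows that $\lambda_q(r)$ is defined and at least $1$ for all large $r$; for smaller $r$ we set it equal to $1$. The maximum is attained because $\pi_R(\LL_q(m))$ is left-continuous in $m$. Clearly $\lambda_q$ is nondecreasing and at most $Cr^2$.

Only finitely many lenses fit in a box. Hence Lemma \ref{second} and the maximality of $\lambda_q$ show that for every $u>0$ there is $A$ with
\begin{equation}\label{tail}
\pi_r\big(\{\Lambda:\|i_\Lambda\|_q>\lambda_q(Ar)\}\big)<u\,.
\end{equation}

\section{{\bf Analysis of minimal cuts}}\label{sec:cut}

Among the sets $B_{2r}\subset U\subset B_{3r-1}$, consider those with the fewest open sites in $\partial U$. This number of sites is a submodular function of $U$, so there is a smallest minimizer $U_r$. It is connected, and we regard it as a piece. By Menger's theorem, its number $k_r$ of terminals is the maximal number of disjoint open crossings of $B_{3r}\setminus B_{2r}$. Each crossing in a maximal family contains exactly one terminal. It lies in $U_r$ before that terminal and outside $\bar U_r$ after it. We call these crossings the \emph{Menger paths}.

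Call a piece $U$ \emph{admissible} if it is a possible value of $U_r$, and let $\prob_U$ denote percolation conditioned on its states in $\bar U$. Under $\prob_U$,
\begin{equation}\label{markov}
U_r=U\iff\begin{array}{l}\text{disjoint open paths avoiding $U$ join}\\ \text{all its terminals to the boundary of $B_{3r}$.}\end{array}
\end{equation}
Indeed, such paths complete the inner halves of the Menger paths, and so show that $U$ is a minimizer. Whether a subset of $U$ does equally well depends only on $\bar U$.

Let $\Omega$ be the unbounded component of the complement of the hexagons of $\bar U$. Since $U$ is connected, the hexagons along $\partial\Omega$ form a simple circuit $\Gamma\subset\partial U$. This circuit contains all the terminals and is otherwise closed. Let $f$ be a conformal map of the half-cylinder $\{\operatorname{Im}w>0\}/2\pi\Z$ onto $\Omega$. For each terminal $a$, choose a real $w_a$ such that $f(w_a)$ lies on the hexagon $a$. By the Beurling estimate, preimages of hexagons have diameter $o(1)$ as $r\to\infty$, uniformly in $U$. Thus regions at a fixed positive distance in the $w$-plane involve disjoint sets of sites.

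We call $U$ \emph{$\rho$-separated} if the half-discs $\{|w-w_a|<10\rho\}$ are disjoint and their images meet no hexagon outside $B_{3r-1}$.

\begin{lemma}\label{sep}
For every $\eta>0$ there are $K$ and $\rho>0$ such that, with probability at least $1-\eta$, we have $k_r\le K$ and $U_r$ is $\rho$-separated.
\end{lemma}

\begin{proof}
By RSW and BK we can choose $K$ with $\prob(k_r>K)\le\eta/2$. Let $H=B_{3r}\setminus B_{2r}$. For annuli centred in $B_{4r}$ with radii $\kappa'r<\kappa r$, consider the following events.
\begin{enumerate}
\item[(a)] Some such annulus is crossed by six arms, not all of the same state.
\item[(b)] Some such annulus, centred within $\kappa'r$ of the boundary of $H$, is crossed by three arms lying in $H$.
\end{enumerate}
For fixed $\kappa$, their probabilities tend to $0$ as $\kappa'\to0$, uniformly in large $r$. This follows from (P2) and a union bound; for (b), one first discards small neighbourhoods of the corners of $H$ using (P1). So we may choose $1/10=\kappa_0>\dots>\kappa_{K+2}$ such that, with probability at least $1-\eta/2$, neither event occurs for any pair of consecutive values.

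Suppose that $k_r\le K$ and that $\rho$-separation fails at a terminal $a$. The image of $\{\operatorname{Im}w<1\}$ has area at most $Cr^2$. By Wolff's lemma, some semicircle about $w_a$ with radius in $[30\rho,\sqrt\rho\,]$ therefore has an image $\sigma$ of length at most $Cr/\sqrt{\log(1/\rho)}$. Take $\rho$ so small that this is much less than $\kappa_{K+2}r$. Let $V$ be the region that $\sigma$ cuts off from $\Omega$, and fix $z\in\sigma$.

If $V$ meets a hexagon outside $B_{3r-1}$, then that hexagon is within distance $C(1+\operatorname{diam}\sigma)$ of $z$. Indeed, one can go from it to infinity in $\Omega$ along two diverging rays, and both must meet $\sigma$. It follows that the Menger path through $a$ comes this close to $z$, whether it crosses $\sigma$ or ends before doing so.

Among the $K+2$ annuli about $z$ with radii $\kappa_{j+1}r$ and $\kappa_jr$, choose one that contains neither a terminal nor a fixed boundary point of $H$ nearest to $z$. The arc of $\Gamma$ not cut off by $\sigma$ has diameter at least $r$, so its two ends give two closed arms across this annulus. If the boundary of $H$ comes inside the annulus, then the Menger path through $a$ supplies a third arm, and (b) occurs. Otherwise $V$ meets no hexagon outside $B_{3r-1}$, so there must be a second terminal $b$ with $|w_b-w_a|<20\rho$. The Menger paths through $a$ and $b$ both cross $\sigma$. They supply four open arms, and (a) occurs.
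\end{proof}

For a $\rho$-separated piece, let $\A_a$ be the event that an open path in $\Omega$ joins the terminal $a$ to the image of $\{|w-w_a|=2\rho\}$. These events are independent under $\prob_U$, and $U_r=U$ implies all of them.

\begin{lemma}\label{extend}
For every $\rho>0$ there is $c>0$ such that, for every admissible $\rho$-separated piece $U$ with terminals labelled in cyclic order,
$$\prob_U\big(U_r=U\text{ and $U$ is displayed at scale }10r\big)\ge c\prod_a\prob_U(\A_a)\ge c\,\prob_U(U_r=U)\,.$$
\end{lemma}

\begin{proof}
We describe regions in the $w$-plane. In each half-annulus $\{\rho<|w-w_a|<2\rho\}$, ask for an open \emph{crosscut}, that is, an open path joining its two real sides. Ask also for open paths in corridors leading from the half-discs $\{|w-w_a|<\rho\}$ to the open ports and through them. Finally, ask for closed paths in corridors leading from the real line, midway between consecutive points $w_a$, through the closed ports.

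By Koebe's theorem the corridors can be taken disjoint and made of conformal rectangles, with their number and moduli bounded in terms of $\rho$. By Lemma \ref{rsw} and Harris' inequality, these events occur together with all the $\A_a$ with probability at least $c\prod_a\prob_U(\A_a)$. In that case $U$ is displayed, and $U_r=U$ by \eqref{markov}.
\end{proof}

We can now bound the currents in a typical box by the currents in lenses.

\begin{lemma}\label{tame}
For every $\eta>0$ there are $K$ and $A$ such that, with probability at least $1-\eta$,
$$k_r\le K\qquad\text{and}\qquad M_q(U_r)\le\lambda_q(Ar)\quad(q=1,2)\,.$$
\end{lemma}

\begin{proof}
Take $K,\rho$ from Lemma \ref{sep} for $\eta/2$, and label the terminals of each admissible piece in cyclic order. Suppose the claim fails for a given $A$. Then there are $q$, $k\le K$ and labels $a,b$ such that, with probability at least $c(\eta)$, the piece $U_r$ is $\rho$-separated, has $k$ terminals and satisfies $\|i^{U_r}_{ab}\|_q>\lambda_q(Ar)$.

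Sum Lemma \ref{extend} over these pieces. The events $\{U_r=U\}$ are disjoint, so a piece of this kind is displayed at scale $10r$ with probability at least $c'(\eta)$. Now use Lemma \ref{glue} to attach dead ends to all its terminals other than $a,b$. The composite is a lens whose current is $i^{U_r}_{ab}$, and it is displayed at scale $C(\eta)r$ with probability at least $c''(\eta)$. For large $A$ this contradicts \eqref{tail}.
\end{proof}

Say that a terminal $a$ of $U_r$ is \emph{in series} with a lens $\Lambda$ if $\bar\Lambda\subset B_{3r}$ and every flow without sources in $B_{3r-1}$ sends the amount $\pm J_a$ through $\Lambda$.

\begin{lemma}\label{series}
For every $\eta>0$ there is $A$ with the following property. Let $\NN$ be a class of lenses with $\pi_R(\NN)\ge c_0$ for all $R\ge s$, and let $r\ge As$. Then, with probability at least $1-\eta$, every terminal of $U_r$ is in series with an $s$-isolated lens of $\NN$.
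\end{lemma}

\begin{proof}
By Lemma \ref{sep} we may condition on $U_r=U$, where $U$ is $\rho$-separated and has at most $K$ terminals. By Lemma \ref{extend}, the conditional law is at most $C(\rho)$ times $\prob_U(\,\cdot\mid\bigcap_a\A_a)$. So it is enough to fix $a$ and show that, under $\prob_U(\,\cdot\mid\A_a)$, the half-disc about $w_a$ contains the required lens with probability as close to $1$ as we wish.

For $1\le l\le N$ put $t_l=16^{-l}\rho$, and let $H_l=\{t_l<|w-w_a|<8t_l\}$. Cut $H_l$ at the radii $2t_l$ and $4t_l$ into an inner, a middle and an outer part. Call $l$ \emph{sealed} if both the inner and the outer part contain open crosscuts. These events are increasing and independent, and by Lemma \ref{rsw} each has probability at least an absolute constant $c_1$. By Harris' inequality, even under the conditioning on $\A_a$, at least $c_1N/2$ indices are sealed with probability at least $1-e^{-cN}$.

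For each sealed $l$, explore the innermost crosscut of the inner part from the inside, and the outermost crosscut of the outer part from the outside. Reveal all sites except those strictly between such a pair of crosscuts. Given this information and $\A_a$, the unexplored regions are independent. Each carries percolation conditioned only on an open connection between its two crosscuts.

Let $w=w_a+3it_l$ and $R=\lfloor c\,t_l|f'(w)|\rfloor$, with $c$ a small absolute constant. By Koebe's theorem, a translate of $B_{2R}$ centred next to $f(w)$ lies well inside the image of the middle part. Moreover $R\ge c(\rho,N)r\ge s$ if $A$ is large. Ask that a lens $\Lambda\in\NN$ be displayed in this box. Ask that its open paths continue to the two semicircles bounding $H_l$, and that its closed paths continue within the middle part to the two real sides. As in Lemma \ref{glue}, Lemma \ref{rsw} and Harris' inequality show that in unconditioned percolation this has probability at least an absolute constant $c_2$. Restricted to the unexplored region, the event connects the two crosscuts. Its conditional probability is therefore also at least $c_2$.

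On this event the two closed paths, $\Lambda$ and $U$ enclose $a$ and one terminal $a'$ of $\Lambda$, and no other terminal of either piece. Sum the divergence of a flow over the open component of $a$ in the complement of $U\cup\Lambda$. This component lies in $B_{3r-1}$, so the flow into $\Lambda$ from $a'$ equals $-J_a$. Being displayed at scale $R\ge s$, the lens is $s$-isolated. The probability that we find no such lens is at most $e^{-cN}+(1-c_2)^{c_1N/2}$. Choose $N$ large, and then $A$.
\end{proof}

\section{{\bf Analysis of detours and bridges}}\label{sec:circuits}

Lemma \ref{glue} gives no control on the wires of a composite. We obtain it from Lemma \ref{tame}. Say that a piece $U$ is \emph{$(s,m_1,m_2)$-bounded} if $\|\theta\|_q\le m_q$ for $q=1,2$ and for every $s$-regular flow $\theta$ on its edges with $|\theta|\le1$ and no sources in $U$.

\begin{lemma}\label{bounded}
For all $u>0$ and $C_0\ge1$ there are integers $N,A$ such that the following holds. If $s\le r\le C_0s$ and $\pi_r(\NN)\ge u$, then the subclass $\NN'$ of $(s,N\lambda_1(As),N\lambda_2(As))$-bounded pieces satisfies $\pi_r(\NN')\ge u/2$.
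\end{lemma}

\begin{proof}
Cover $B_r$ by a bounded number of boxes $z+B_{r'}$, with $z\in B_r$ and $r'=\lfloor s/10\rfloor$. For suitable $K,A$, the conclusion of Lemma \ref{tame} holds around all of them with probability at least $1-u/2$.

Suppose that it does, that $U$ is displayed at scale $r$, and that $\theta$ is as in the definition. The terminals of $U$ lie in distinct open components of $B_{2r}\setminus U$, each of which reaches the boundary of $B_{2r}$. In each of these components, extend $\theta$ by the multiple of a unit current that moves the source from the terminal to a site on that boundary. The extension is bounded by $6$, is $s$-regular in $B_{2r}$ and has no sources in $B_{2r-1}$. Apply \eqref{linear} to the minimal piece around each covering box, and sum.
\end{proof}

\begin{lemma}\label{circuits}
There are absolute constants $A_1$ and $c>0$ with the following property. Suppose that $\lambda_q(A_1s)\le\Delta\lambda_q(s)$ for $q=1,2$, and put $\eps=c\Delta^{-5}$. Then the class of $(s,\eps)$-detours with $\|i_\Lambda\|_1\ge\lambda_1(s)$ satisfies $\pi_R\ge c_0$ for all $R\ge A_1s$. So does the class of $(s,\eps)$-bridges with $\|i_\Lambda\|_1\ge\lambda_1(s)$.
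\end{lemma}

\begin{proof}
We apply Lemmas \ref{glue} and \ref{bounded} a fixed number of times. Every probability and every ratio of scales that appears is thus controlled by absolute constants, and $A_1$ is chosen larger than all these ratios. By Lemma \ref{second}, it suffices to display the required lenses at one scale $Cs$ with probability at least $c$.

Call a lens \emph{large} if its current satisfies $\|i\|_q\ge\lambda_q(s)$ for both $q=1$ and $q=2$. We obtain large lenses by wiring in series one lens from $\LL_1(\lambda_1(s))$ and one from $\LL_2(\lambda_2(s))$.

\emph{Bridges.} Take large lenses $S_1,\dots,S_4,W,S_{\rm in},S_{\rm out}$. Join them into a Wheatstone bridge by four wires, each with three ports:
$$\{S_{\rm in},S_1,S_2\},\quad\{S_1,W,S_3\},\quad\{S_2,W,S_4\},\quad\{S_3,S_4,S_{\rm out}\}\,.$$
The composite is a lens $\Lambda$ in which all seven lenses are $s$-isolated, and $\|i_\Lambda\|_1\ge\|i_{S_{\rm in}}\|_1\ge\lambda_1(s)$. By Lemma \ref{bounded} we may assume that $\Lambda$ is $(s,C\Delta\lambda_1(s),C\Delta\lambda_2(s))$-bounded.

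A spanning tree $T$ meets a lens $S$ either in a spanning tree of $S$, or in a spanning forest with two components that separates its terminals. In the second case we say that $S$ is \emph{broken}. The number $|T\cap S|$ tells us which case occurs. Let $\psi$ be the circulation that follows $i_{S_2}$ and returns by the unit current of the rest of $\Lambda$. Effective resistance is the ratio of the number of separating two-component forests to the number of spanning trees. Hence
$$\prob(S_2\text{ is broken})=\|i_{S_2}\|_2^2\big/\|\psi\|_2^2\ge(C\Delta)^{-2}\,,$$
where we used that $\psi$ is $s$-regular and $|\psi|\le1$. Given that $S_2$ is broken, $T\setminus S_2$ is a uniform spanning tree of the rest of $\Lambda$, and the same bound applies there to $S_3$. So the event $E^+$ that both $S_2$ and $S_3$ are broken has probability at least $c\Delta^{-4}$. The same holds for the event $E^-$ that $S_1$ and $S_4$ are broken.

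Each of $E^\pm$ corresponds to a single value of $Z$. On $E^+$ the path in $T$ passes through $S_1,W,S_4$. On $E^-$ it passes through $S_2,W,S_3$, and so crosses $W$ in the opposite direction. Thus $\E_\Lambda[\chi;E^\pm]=\pm\prob(E^\pm)\,i_W$ on $W$, and
$$\sum_\zeta\big\|\E_\Lambda[\chi;Z=\zeta]\big\|_1\ge\|i_\Lambda\|_1+2\min_\pm\prob(E^\pm)\,\|i_W\|_1\ge(1+c\Delta^{-5})\|i_\Lambda\|_1\,.$$

\emph{Detours.} We build the short branch first, and only then decide how long the other branch must be. Take large lenses $S_1,\dots,S_4,W$ and the two wires $\{S_1,W,S_3\}$ and $\{S_2,W,S_4\}$. The composite $X$ has four terminals, which we name $1,3,4,2$ in cyclic order after the lenses they belong to. By Lemma \ref{bounded} we may assume that $M_1(X)\le N\lambda_1(s')$, where $N$ and $s'/s\ge1$ are absolute constants.

Next, join the terminals $3$ and $4$ through $2N$ lenses of $\LL_1(\lambda_1(s'))$ in series. (To bring $X$ and these lenses to a common scale, first apply Lemma \ref{glue} to the diagram consisting of $X$ alone.) We obtain a lens $\Lambda$ with terminals $1,2$ in which $X$ is $s$-isolated, and $\|i_\Lambda\|_1\ge\|i_{S_1}\|_1\ge\lambda_1(s)$. Again we may assume that $\Lambda$ is $(s,C\Delta\lambda_1(s),C\Delta\lambda_2(s))$-bounded.

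Let $\vartheta=i^X_{12}$, extended by zero. Let $\psi$ be the circulation that follows the unit current from $3$ to $4$ in the new branch and returns by $i^X_{43}$. Both flows are $s$-regular. The current of $\Lambda$ is orthogonal to circulations, so
$$i_\Lambda=\vartheta+p\,\psi\,,\qquad p=-\frac{\langle\vartheta,\psi\rangle}{\|\psi\|_2^2}=\frac{h(3)-h(4)}{\|\psi\|_2^2}\,,$$
where $h$ is the voltage of $\vartheta$ in $X$. All of $\vartheta$ passes through $W$, which separates $\{1,3\}$ from $\{2,4\}$ in $X$. By the maximum principle, $h(3)-h(4)\ge\|i_W\|_2^2$, and hence $p\ge c\Delta^{-2}$. Treating $X$ and the new branch separately, we get
$$\|i_\Lambda\|_1\ge\|\vartheta\|_1-pN\lambda_1(s')+2pN\lambda_1(s')\ge\|\vartheta\|_1+c\Delta^{-3}\|i_\Lambda\|_1\,,$$
as required.
\end{proof}

\noindent{\bf Proof of Theorem \ref{good}.}
Put $\lambda=\lambda_1\lambda_2$. The hypothesis gives $\lambda_q(Ar)\le\Delta\lambda_q(s)$ for $q=1,2$, so Lemma \ref{circuits} applies once $A\ge A_1$. Apply Lemma \ref{tame}, and apply Lemma \ref{series}, with $A_1s$ in place of $s$, to the two classes of Lemma \ref{circuits}. Use $\eta/3$ in each application. This determines $K$ and $A$ in terms of $\eta$ alone.

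With probability at least $1-\eta$ all three conclusions hold. Given a flow $\theta$ as in the definition of a good box, choose a terminal $a$ of $U_r$ that maximizes $|J_a|$. Let $\Lambda$ be the detour, or the bridge, in series with $a$. On $\Lambda$ we have $\theta=\pm J_ai_\Lambda$. So by \eqref{linear},
$$\sum_{e\,:\,e\cap B_{2r}\ne\emptyset}|\theta(e)|\le K|J_a|\lambda_1(Ar)\le K\Delta\,\|\theta\one_\Lambda\|_1\,.$$
Take $\eps=\min\{c\Delta^{-5},1/(2K\Delta)\}$. If $U_r$ has no terminals, then the sum in \eqref{gooddef} vanishes. Whenever that sum vanishes, we understand the definition of a good box to require no lens. \qed

\section{{\bf Proof of Theorem \ref{main}}}\label{sec:proof}

\subsection{Choice of constants}
By (P1) there is $m$ such that, with probability at least $1-n^{-4}$, no open cluster meeting $B_n$ leaves $B_{n^m}$. Put $b=10^{15}$, and choose $\eta>0$ with
\begin{equation}\label{eta}
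2\,(9b^2\eta)^{1/20}\le b^{-4(2m+5)}\,.
\end{equation}
Let $A\ge10$ be given by Theorem \ref{good}. We next choose an integer $\ell$, then $\Delta$, and finally we take $n$ large.

Let $I$ be the largest integer with $b^{I\ell}\le n^{1/3}$. Put $J=I\ell$, so that $b^J\ge n^{1/4}$ for large $n$, and define
$$r_j=b^j\quad(0\le j\le J)\,,\qquad s_i=b^{J-i\ell}\quad(0\le i\le I)\,.$$
A level $j<J$ belongs to \emph{block} $i$ if $s_i\le r_j<s_{i-1}$. It is \emph{active} if
$$As_i\le r_j\le s_{i-1}/A\,,\qquad\lambda(s_{i-1})\le\Delta\lambda(s_i)\,,\qquad s_i\ge A\,.$$
For large $\ell$, the first condition fails at no more than $J/60$ levels. The product of the ratios $\lambda(s_{i-1})/\lambda(s_i)\ge1$ is at most $Cb^{4J}$, so the same holds for the second condition once $\Delta$ is large. It holds for the third once $n$ is large. Thus at most $J/20$ levels are inactive. Let $\eps=\eps(\eta,\Delta)$.

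The \emph{cells} of level $j$ are the sets $z+[0,r_j)^2$, with \emph{corner} $z\in r_j\Z^2$. A cell at an active level of block $i$ is \emph{good} if $z+B_{r_j}$ is $(s_i,\eps)$-good, and \emph{bad} otherwise. By Theorem \ref{good} it is bad with probability at most $\eta$. Call a site \emph{poor} if it lies in fewer than $J/20$ good cells.

The states of nested cells are not independent, so we cannot rule out poor sites. We can, however, show that they are sparse.

\begin{lemma}\label{poor}
With probability at least $1-n^{-4}$, every cell of level $J$ that meets $B_{n^m}$ contains at most $b^{J/2}$ poor sites.
\end{lemma}

\begin{proof}
Say that level $j$ is \emph{crowded} for $v$ if some bad cell of level $j$ has a corner $z$ with $10r_j\le|z-v|\le r_{j+1}$. This has probability at most $9b^2\eta$. It depends only on sites whose distance from $v$ lies in $[6r_j,6r_{j+1})$, so these events are independent as $j$ varies. By \eqref{eta}, the probability that $J/20$ or more levels are crowded for $v$ is at most $n^{-2m-5}$. We may therefore assume that this happens for no $v\in B_{2n^m}$.

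Call a level \emph{thin} for $v$ if it is not crowded and the cell of $v$ at that level is bad. If $v$ is poor, then at most $3J/20$ levels are not thin. We count the poor sites by choosing the set of thin levels, and then the nested cells from the top down. At any level there are at most $b^2$ choices. At a thin level $j$ there are at most $21^2$. Indeed, if $v$ is any site of the parent cell for which $j$ is thin, then all bad children of that parent have their corners within $10r_j$ of $v$. The total is at most $2^J\,441^J\,b^{3J/10}\le b^{J/2}$.
\end{proof}

From now on we fix a configuration in which the conclusion of Lemma \ref{poor} holds and no cluster meeting $B_n$ leaves $B_{n^m}$. We also fix $x,y$ as in Theorem \ref{main}. The only randomness that remains is that of the spanning tree.

\subsection{Weights}
Consider the good cells of block $i$ whose corners are at distance more than $s_0$ from both $x$ and $y$. Let $g_i(v)$ be the maximum, over these cells, of
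$$\min\big\{1,(2-|v-z|/r_j)^+\big\}\,,$$
where $z$ and $j$ are the corner and the level of the cell. If there are no such cells, let $g_i=0$. Put $G_i=g_1+\dots+g_i$ and $G_0=0$. Since $g_i$ is $1/(As_i)$-Lipschitz, $G_i$ is $1/s_i$-Lipschitz. We evaluate these functions on an edge by using a fixed one of its endpoints.

\begin{lemma}\label{paths}
On every open self-avoiding path $\gamma$ from $x$ to $y$, all but a fraction $Cs_0^{-1/2}$ of the edges satisfy $G_I\ge I/20$.
\end{lemma}

\begin{proof}
A site that is not poor lies in good cells from at least $J/(20\ell)=I/20$ different blocks. If it is also more than $2s_0$ away from $x$ and $y$, then $G_I\ge I/20$ there. The path has length $|\gamma|\ge n\ge s_0^3$, and it meets at most $C|\gamma|/s_0$ cells of level $J$. By Lemma \ref{poor}, the number of its exceptional sites is at most $C|\gamma|s_0^{-1/2}+Cs_0^2\le C|\gamma|s_0^{-1/2}$.
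\end{proof}

\begin{lemma}\label{select}
There is $C_1\ge1$, independent of $n$, with the following property. Let $\theta$ be an $s_{i-1}$-regular unit flow from $x$ to $y$ on their cluster, and let $w=e^{\tau G_{i-1}}$ with $|\tau|\le1$. Then there is a family $\mathcal F$ of $s_i$-isolated $(s_i,\eps)$-detours such that
\begin{equation}\label{sel}
\sum_{e\,:\,g_i(e)>0}w(e)|\theta(e)|\le C_1\sum_{\Lambda\in\mathcal F}\|w\theta\one_\Lambda\|_1\,.
\end{equation}
Their closures are disjoint, avoid $x$ and $y$, and have diameter less than $s_{i-1}$. The same holds with bridges in place of detours.
\end{lemma}

\begin{proof}
For each cell used in the definition of $g_i$, the box $z+B_{3r_j}$ avoids $x,y$ and has diameter less than $s_{i-1}$. So \eqref{gooddef} provides a lens for this cell, unless the sum there is zero, in which case we discard the cell. The weight $w$ varies by at most a factor $e$ on the box. Every edge with $g_i>0$ meets one of the boxes $z+B_{2r_j}$. Finally, each box $z+B_{3r_j}$ meets at most $Cb^{2\ell}$ others. We can therefore split the boxes into $Cb^{2\ell}+1$ classes of disjoint boxes, and keep the lenses of the class that contributes most.
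\end{proof}

Put $t=\eps/(10C_1)$. On each lens of $\mathcal F$, all the values of $G_{i-1}$ and $G_i$ lie in one interval of length $2$.

\subsection{The current is longer than the geodesic}
We construct unit flows $\theta_0,\dots,\theta_I$ from $x$ to $y$, starting with the current $\theta_0$, such that $\theta_i$ is $s_i$-regular and
\begin{equation}\label{down}
\|e^{tG_i}\theta_i\|_1\le\|e^{tG_{i-1}}\theta_{i-1}\|_1\,.
\end{equation}
Given $\theta=\theta_{i-1}$, take the detours of Lemma \ref{select} for $w=e^{tG_{i-1}}$. On each of them $\theta$ is a multiple of $i_\Lambda$. Replace it there by the same multiple of $\vartheta$, and call the result $\theta_i$. An open cycle of diameter less than $s_i$ lies in one of the detours or avoids the edges of all of them, so $\theta_i$ is $s_i$-regular.

Let $\Sigma=\sum_{\Lambda\in\mathcal F}\|w\theta\one_\Lambda\|_1$. By \eqref{sel}, changing the weight from $w$ to $e^{tG_i}$ increases the norm of $\theta$ by at most $2tC_1\Sigma$. The replacement then multiplies the contribution of each detour by at most $e^{2t}(1-\eps)\le1-\eps/2$, which saves at least $\eps\Sigma/2$. This proves \eqref{down}.

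Decompose $\theta_I$ into flows along paths and cycles, all in the direction of $\theta_I$. Some self-avoiding path $\gamma$ from $x$ to $y$ in this decomposition satisfies
$$\sum_{e\in\gamma}e^{tG_I(e)}\le\|e^{tG_I}\theta_I\|_1\le\|\theta_0\|_1=F(x,y)\,.$$
By Lemma \ref{paths}, for large $n$,
\begin{equation}\label{first}
D(x,y)\le|\gamma|\le2e^{-tI/20}F(x,y)\,.
\end{equation}

\subsection{The loop-erased walk is longer than the current}
We reveal information about the uniform spanning tree $T$ of the cluster, from large scales to small. The next lemma shows that the conditional mean of $\chi$ remains harmonic on the scales that we have not yet reached.

\begin{lemma}\label{kirch}
Let $\EE$ be an event of positive probability that prescribes $|T\cap S|$ for finitely many $s$-isolated sets $S$, and let $\theta=\E[\chi\mid\EE]$.
\begin{enumerate}
\item[(i)] The flow $\theta$ is $s$-regular.
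\item[(ii)] Let $\Lambda$ be a lens with terminals in the cluster, whose closure avoids $x,y$ and has diameter less than $s$. Write $\theta=J_\Lambda i_\Lambda$ on $\Lambda$. Then for any function $Z$ of $T\cap\Lambda$ and any edge $e$ of $\Lambda$,
$$\E[\chi(e)\,;\,Z=\zeta\mid\EE]=J_\Lambda\,\E_\Lambda[\chi(e)\,;\,Z=\zeta]\,.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We follow the usual proof of Kirchhoff's theorem. Let $O$ be an oriented open cycle of diameter less than $s$. The sum $\sum_{T\in\EE}\sum_{e\in O}\chi(e)$ counts, with signs, the following pairs $(\Phi,e)$. The set $\Phi$ is a two-component spanning forest that separates $x$ from $y$, the edge $e\in O$ joins its two components, and $\Phi\cup\{e\}\in\EE$. Since the sets $S$ are $s$-isolated, the last condition does not depend on which edge of $O$ is added. The cycle passes between the two components equally often in each direction, so the sum vanishes.

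(ii) The set $T\setminus\Lambda$ determines whether $\Lambda$ is broken. It also determines whether the path from $x$ to $y$ crosses $\Lambda$, and in which direction. If the path does not cross $\Lambda$, then $\chi=0$ there. If it does, then $T\cap\Lambda$ is a spanning tree of $\Lambda$. Any two spanning trees of $\Lambda$ are related by exchanges of edges along cycles of $\Lambda$, and these exchanges preserve every $|T\cap S|$. So, given $\EE$ and such a set $T\setminus\Lambda$, the tree $T\cap\Lambda$ is uniform. This proves the formula with some constant in place of $J_\Lambda$, and summing over $\zeta$ identifies the constant.
\end{proof}

We define a filtration $(\mathcal G_i)$, with $\mathcal G_0$ trivial, such that each atom of $\mathcal G_i$ is an event as in Lemma \ref{kirch} with $s=s_i$. Put $\theta_i=\E[\chi\mid\mathcal G_i]$. On an atom $\EE$ of $\mathcal G_{i-1}$, the flow $\theta=\theta_{i-1}$ is $s_{i-1}$-regular. Take the bridges of Lemma \ref{select} for $\theta$ and $w=e^{-tG_{i-1}}$, and split $\EE$ according to the values of all their variables $Z$. The sets involved are $s_i$-isolated, because each is $s_i$-isolated in an $s_i$-isolated lens. This defines $\mathcal G_i$.

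By Jensen's inequality, $\E[\,|\theta_i(e)|\mid\EE]\ge|\theta(e)|$ for every edge $e$. For each of the chosen bridges, Lemma \ref{kirch}(ii) gives the stronger bound
$$\E\big[\|\theta_i\one_\Lambda\|_1\mid\EE\big]\ge|J_\Lambda|\sum_\zeta\big\|\E_\Lambda[\chi;Z=\zeta]\big\|_1\ge(1+\eps)\|\theta\one_\Lambda\|_1\,.$$
Define $\Sigma$ as before. Changing the weight from $w$ to $e^{-tG_i}$ decreases the norm of $\theta$ by at most $tC_1\Sigma$, while the bridges add at least $e^{-2t}\eps\Sigma$ to its conditional expectation. Hence $\E\|e^{-tG_i}\theta_i\|_1$ is nondecreasing in $i$. By \eqref{FL}, Jensen's inequality and Lemma \ref{paths},
\begin{equation}\label{secondineq}
F(x,y)\le\E\|e^{-tG_I}\theta_I\|_1\le\E\|e^{-tG_I}\chi\|_1\le\big(e^{-tI/20}+Cs_0^{-1/2}\big)L(x,y)\,.
\end{equation}

The constant $t$ does not depend on $n$, while $I\ge c\log n$ and $s_0\ge n^{1/4}$. The configurations that we excluded have probability at most $2n^{-4}$. So \eqref{first} and \eqref{secondineq} prove Theorem \ref{main}. \qed

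\begin{thebibliography}{99}

\bibitem{AB} M. Aizenman and A. Burchard, H\"older regularity and dimension bounds for random curves, \emph{Duke Math. J.} 99 (1999), 419--453.

\bibitem{DHS} M. Damron, J. Hanson and P. Sosoe, Strict inequality for the chemical distance exponent in two-dimensional critical percolation, arXiv:1708.03643.

\bibitem{DMMY} I. {\DJ}ankovi\'c, M. Markering, J. Miller and Y. Yuan, The scaling limit of random walk and the intrinsic metric on planar critical percolation, arXiv:2604.14122.

\bibitem{DR} E. Daryaei and S. Rouhani, Loop erased random walk on percolation cluster: crossover from Euclidean to fractal geometry, arXiv:1308.5692.

\bibitem{DMT} H. Duminil-Copin, I. Manolescu and V. Tassion, Planar random-cluster model: fractal properties of the critical phase, \emph{Probab. Theory Related Fields} 181 (2021), 401--449.

\bibitem{JN} A. A. J\'arai and A. Nachmias, Electrical resistance of the low dimensional critical branching random walk, arXiv:1305.1092.

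\bibitem{Kes} H. Kesten, Scaling relations for 2D-percolation, \emph{Comm. Math. Phys.} 109 (1987), 109--156.

\bibitem{Lawler} G. F. Lawler, \emph{Conformally Invariant Processes in the Plane}, Amer. Math. Soc., 2005.

\bibitem{Lee} Y. Lee, J. S. Andrade Jr., S. V. Buldyrev, N. V. Dokholyan, S. Havlin, P. R. King, G. Paul and H. E. Stanley, Traveling time and traveling length in critical percolation clusters, arXiv:cond-mat/9903066.

\bibitem{Lopez} E. L\'opez, S. V. Buldyrev, L. A. Braunstein, S. Havlin and H. E. Stanley, Possible connection between the optimal path and flow in percolation clusters, arXiv:cond-mat/0510127.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge Univ. Press, 2016.

\bibitem{Nolin} P. Nolin, Near-critical percolation in two dimensions, \emph{Electron. J. Probab.} 13 (2008), 1562--1623.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

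\end{thebibliography}

\end{document}
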